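# A short proof of the Kasraoui–Zeng theorems on ordered set partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasraoui and Zeng proved Steingrímsson's conjectures on Euler–Mahonian statistics of ordered set partitions, together with several refinements. We give a short, self-contained proof of all their main theorems. The key observation is that, once the set of block maxima is fixed, one of the statistics is the digit sum of a Lehmer-type code. The code comes from dropping the letters into a row of boxes. It replaces the determinant evaluations and the appeal to the Wachs–White theorem in the earlier proofs, and it gives a stronger product formula.

## 1. The results

### Definitions

Fix $n\ge k\ge 1$ and put $K=\binom k2$. Let $\mathcal{OP}_n^k$ be the set of ordered partitions $\pi=B_1/\cdots/B_k$ of $\{1,\dots,n\}$ into $k$ nonempty blocks.

The *opener* of a block is its minimum and the *closer* is its maximum. The *type* of $\pi$ is the pair $(O,C)$ formed by its set of openers and its set of closers. This carries the same information as the type in [KZ]. The *pattern* of $\pi$ is the permutation $\sigma\in S_k$ for which $B_j$ has the $\sigma(j)$-th smallest opener.

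For a letter $i$, let $\mathrm{los}_i$ count the blocks to the **l**eft of the block of $i$ whose **o**pener is **s**maller than $i$. Replacing left by **r**ight, opener by **c**loser, or smaller by **b**igger defines $\mathrm{ros}_i$, $\mathrm{lcs}_i$, $\mathrm{rcb}_i$, and so on. Let $\mathrm{lsb}_i$ (respectively $\mathrm{rsb}_i$) count the blocks $B$ to the left (respectively right) of the block of $i$ with $\min B<i<\max B$. Omitting the subscript means summing over all $i$. Put
$$\mathrm{mak}=\mathrm{ros}+\mathrm{lcs},\qquad \mathrm{mak}'=\mathrm{lob}+\mathrm{rcb}.$$

A block $B$ *dominates* a block $B'$ if $\min B>\max B'$. Let $\mathrm{bInv}$ count the pairs $j<l$ such that $B_j$ dominates $B_l$. Let $\mathrm{bMaj}$ be the sum of the $j$ such that $B_j$ dominates $B_{j+1}$. For $\beta\in\{\mathrm{bInv},\mathrm{bMaj}\}$ put
$$L_\beta=\mathrm{lsb}+2K-\beta,\qquad T_\beta=(\mathrm{mak}+\beta,\ \mathrm{mak}'+\beta,\ L_\beta).$$
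In the notation of [KZ], $L_{\mathrm{bInv}}=\mathrm{cinvLSB}$ and $L_{\mathrm{bMaj}}=\mathrm{cmajLSB}$.

Let $[m]_{p,q}=p^{m-1}+p^{m-2}q+\dots+q^{m-1}$ and $[m]_t=[m]_{1,t}$, with factorials defined as usual. The $p,q$-Stirling numbers are given by
$$S_{p,q}(n,k)=p^{k-1}S_{p,q}(n-1,k-1)+[k]_{p,q}\,S_{p,q}(n-1,k),$$
with $S_{p,q}(n,k)=\delta_{n,k}$ when $n=0$ or $k=0$.

### The theorem to be proved

**Theorem A** (Kasraoui and Zeng [KZ, Theorems 3.1–3.5]). *Let $M\in\{\mathrm{mak},\mathrm{mak}'\}$ and $\beta\in\{\mathrm{bInv},\mathrm{bMaj}\}$.*

**(i)** *We have*
$$\sum_{\pi\in\mathcal{OP}_n^k}p^{M+\beta}q^{L_\beta}=q^K\,[k]_{p,q}!\,S_{p,q}(n,k).$$

**(ii)** *The triples $T_{\mathrm{bInv}}$ and $T_{\mathrm{bMaj}}$ are equidistributed on the partitions of any given type.*

**(iii)** *On the partitions with any given pattern $\sigma$, the distribution of $T_{\mathrm{bInv}}$ is symmetric in its first two coordinates, and*
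$$\sum_{\pi\text{ of pattern }\sigma}p^{M+\mathrm{bInv}}q^{L_{\mathrm{bInv}}}=q^{k(k-1)}(p/q)^{\operatorname{inv}\sigma}S_{p,q}(n,k).$$

**(iv)** *On the $k!$ orderings of the blocks of any given set partition, the statistic $\beta+\sum_{i\in O}\mathrm{rsb}_i$ has generating function $[k]_t!$.*

Setting $p=1$ or $q=1$ in (i) gives Steingrímsson's conjectures [S].

### Previous proofs

Wachs and White [WW] proved the formula in (iii) for $\sigma=\mathrm{id}$ and $M=\mathrm{mak}'$. Ishikawa, Kasraoui and Zeng [IKZ] proved the $\mathrm{bInv}$ half of the conjectures by evaluating determinants of transfer matrices.

The only complete proof of Theorem A known to me is that of [KZ]. It uses two encodings by labelled lattice paths, an involution on those paths, and a family of bijections that reduces the problem to the Wachs–White theorem, which it then quotes.

Kasraoui [K] later generalized part (iv) by a Foata-type bijection. Remmel and Wilson [RW] solved the problem that motivated Steingrímsson, using different statistics.

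### What is new

The main new step is the code in Proposition 2. It proves directly, in one paragraph, that $\mathrm{cinvLSB}$ has the conjectured distribution. It also leads to the following refinement of (i), which to my knowledge has not been stated before. Put
$$o_i=|O\cap\{1,\dots,i\}|,\qquad c_i=|C\cap\{i,\dots,n\}|.$$

**Theorem B.** *Let $\beta\in\{\mathrm{bInv},\mathrm{bMaj}\}$. For any $k$-subsets $O\ni1$ and $C\ni n$ of $\{1,\dots,n\}$,*
$$\sum_{\pi\text{ with openers }O}p^{\mathrm{mak}+\beta}q^{L_\beta}=(pq)^K\prod_{i=1}^n[o_i]_{p,q},$$
$$\sum_{\pi\text{ with closers }C}p^{\mathrm{mak}'+\beta}q^{L_\beta}=(pq)^K\prod_{i=1}^n[c_i]_{p,q}.$$

Two ideas are borrowed. Building a partition of given type letter by letter comes from [IKZ, KZ], where Propositions 3 and 4 and Lemma 5 below are implicit. The Claim in Section 4 is [KZ, Lemma 8.1], an extension of Carlitz's insertion method [C]; see also [LZ, Lemma 2.2]. Here it follows from the same labelling lemma as the code.

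All of these statements are proved below. The only outside fact used is $\sum_{\sigma\in S_k}t^{\operatorname{inv}\sigma}=[k]_t!$. In particular, the Wachs–White formula is obtained as a consequence.

## 2. One statistic suffices

Put
$$f_\beta=\mathrm{lsb}+K-\beta .$$
By definition, $\mathrm{lsb}_i=\mathrm{los}_i-\mathrm{lcs}_i=\mathrm{lcb}_i-\mathrm{lob}_i$. Apart from the block of $i$, exactly $o_i-1$ blocks have opener smaller than $i$, and exactly $c_i-1$ have closer bigger than $i$. Hence
$$\mathrm{mak}+\mathrm{lsb}=\mathrm{ros}+\mathrm{los}=\sum_i(o_i-1)=:a(O),$$
$$\mathrm{mak}'+\mathrm{lsb}=\mathrm{rcb}+\mathrm{lcb}=\sum_i(c_i-1)=:b(C).$$
Therefore
$$T_\beta=\bigl(K+a(O)-f_\beta,\ \ K+b(C)-f_\beta,\ \ K+f_\beta\bigr).\tag{1}$$
So we only need to study $f_\beta$, keeping track of the type.

## 3. Filling boxes

**Lemma 1.** *In a row of $m$ objects, let $h$ be black and the others white. Label each object by the number of black objects to its left, plus, if it is white, the number of all objects to its right. Then the black objects get the labels $0,\dots,h-1$ and the white objects get the labels $h,\dots,m-1$.*

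*Proof.* This is clear for the black objects. The label of a white object equals $h$ plus the number of white objects to its right. ∎

**Proposition 2** (the code). *Fix a $k$-set $C\ni n$. For a partition $\pi$ with closer set $C$, put*
$$x_i=\begin{cases}\mathrm{lsb}_i+\mathrm{rcb}_i&\text{if $i$ is an opener},\\ \mathrm{lsb}_i&\text{otherwise.}\end{cases}$$
*Then $\pi\mapsto(x_1,\dots,x_n)$ is a bijection onto the integer sequences with $0\le x_i<c_i$, and $f_{\mathrm{bInv}}=\sum_i x_i$. Consequently*
$$\sum_{\pi\text{ with closers }C}t^{f_{\mathrm{bInv}}}=\prod_{i=1}^n[c_i]_t.\tag{2}$$

*Proof.* Start with a row of $k$ empty boxes. For $i=1,\dots,n$, put $i$ into any unsealed box, and seal that box if $i\in C$. This produces each partition with closer set $C$ exactly once. At step $i$ there are $c_i$ unsealed boxes to choose from.

Call a box *active* if it is nonempty and unsealed. Just before step $i$, apply Lemma 1 to the unsealed boxes, with the active ones black and the empty ones white. A box that does not receive $i$ ends up with $\max>i$ exactly when it is now unsealed. It ends up with $\min<i<\max$ exactly when it is now active. Also, $i$ is an opener exactly when it goes into an empty box. So $x_i$ is the label of the chosen box, and Lemma 1 gives the bijection.

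Finally, $\sum_{i\in O}\mathrm{rcb}_i$ counts the pairs $j<l$ with $\min B_j<\max B_l$. There are $K-\mathrm{bInv}$ such pairs, so $\sum_i x_i=f_{\mathrm{bInv}}$. ∎

For example, $\pi=68/5/147/39/2$ has $c=(5,5,4,4,4,3,3,2,1)$ and $x=(2,1,1,0,2,2,1,0,0)$. The digit sum is $9$, and $\mathrm{lsb}+K-\mathrm{bInv}=3+10-4=9$.

We now restrict the same process to one type. Define the *depth* of $i$ by
$$d_i=o_i+c_i-k=\#\{B:\min B\le i\le\max B\}.$$
It depends only on the type. Just before step $i$, the number of active boxes is the number of openers smaller than $i$ minus the number of closers smaller than $i$. This equals
$$d_i-1\ \text{ if } i\in O,\qquad d_i\ \text{ if } i\notin O.\tag{3}$$
Put
$$W(O,C)=\prod_{i\in O}t^{d_i-1}\prod_{i\notin O}[d_i]_t .$$

**Proposition 3.** *On the partitions of type $(O,C)$ and pattern $\sigma$, the generating function of $f_{\mathrm{bInv}}$ is $t^{K-\operatorname{inv}\sigma}\,W(O,C)$.*

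*Proof.* A non-opener $i$ may go into any active box. These have labels $0,\dots,d_i-1$, which gives the factor $[d_i]_t$.

An opener $i$ must go into the empty box prescribed by $\sigma$. The label of that box is $d_i-1$ plus the number of empty boxes to its right. Summed over all openers, the latter numbers count the pairs $j<l$ with $\min B_j<\min B_l$. There are $K-\operatorname{inv}\sigma$ such pairs. ∎

## 4. Inserting boxes

**Proposition 4.** *For both $\beta=\mathrm{bInv}$ and $\beta=\mathrm{bMaj}$, and for every type $(O,C)$,*
$$\sum_{\pi\text{ of type }(O,C)}t^{f_\beta}=[k]_t!\;W(O,C).$$

*Proof.* For $\mathrm{bInv}$, sum Proposition 3 over $\sigma$ and use $t^K[k]_{1/t}!=[k]_t!$.

For $\mathrm{bMaj}$, start with no boxes and bring them in as needed. At step $i$:

- if $i\notin O$, put $i$ into any active box;
- if $i\in O$, insert a new box containing $i$ anywhere in the row.

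Then seal the box of $i$ if $i\in C$. This produces each partition of type $(O,C)$ exactly once. As before, (3) holds, and $\mathrm{lsb}_i$ and $\mathrm{rsb}_i$ count the active boxes to the left and right of the box receiving $i$.

One block dominates another exactly when it is created after the other is sealed. So the current row always has a well-defined $\mathrm{bMaj}$, which changes only when a box is inserted. For $i\in O$, let $g_i$ be $\mathrm{rsb}_i$ plus the increase of $\mathrm{bMaj}$ at step $i$. Then
$$\sum_{i\in O}g_i=\mathrm{bMaj}+\sum_{i\in O}\mathrm{rsb}_i.\tag{4}$$

**Claim.** *If the current row has $r$ boxes, the $r+1$ possible insertions give $g_i=0,1,\dots,r$, each once.*

Call a box a *descent bottom* if its left neighbour dominates it. Such a box is sealed, and in position $j$ it contributes $j-1$ to $\mathrm{bMaj}$. Colour the active boxes and the descent bottoms black, and the other boxes white. The new box dominates exactly the sealed boxes, and no box in the row dominates it.

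Inserting at the right end gives $g_i=0$. Inserting just left of box $j$ moves boxes $j,\dots,r$ one place to the right. Each active box among them adds $1$ to $\mathrm{rsb}_i$. Each descent bottom among them remains a descent bottom and adds $1$ to $\mathrm{bMaj}$. The only other change occurs when box $j$ is white: it becomes a descent bottom and adds $j$. So, for either colour of box $j$,
$$g_i=1+\#\{\text{black boxes right of box }j\}+\begin{cases}j-1&\text{if box $j$ is white},\\0&\text{if box $j$ is black}.\end{cases}$$
This is $1$ plus the label of box $j$ in the mirror image of Lemma 1, which proves the Claim.

By (3), $\mathrm{lsb}_i=d_i-1-\mathrm{rsb}_i$ for $i\in O$. Together with (4), this gives
$$f_{\mathrm{bMaj}}=\sum_{i\notin O}\mathrm{lsb}_i+\sum_{i\in O}(d_i-1)+K-\sum_{i\in O}g_i .$$
Whatever the earlier choices, $\mathrm{lsb}_i$ ranges over $0,\dots,d_i-1$ at a non-opener, and $g_i$ ranges over $0,\dots,r$ at the $(r+1)$-st opener. The generating function is therefore $W(O,C)\,t^K[k]_{1/t}!=W(O,C)\,[k]_t!$. ∎

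## 5. Reflection

Write $\bar X=\{n+1-i:i\in X\}$. Replacing each letter $i$ by $n+1-i$ turns a partition of type $(O,C)$ into one of type $(\bar C,\bar O)$. This involution on types exchanges the sequence $(o_i)$ with the reversal of $(c_i)$. Hence it exchanges the values of $a$ and $b$, and it reverses the sequence of depths.

**Lemma 5.** $W(\bar C,\bar O)=W(O,C)$.

*Proof.* In terms of the depths of $(O,C)$,
$$W(\bar C,\bar O)=\prod_{i\in C}t^{d_i-1}\prod_{i\notin C}[d_i]_t.$$
So it suffices to show that, for each $d$, there are as many openers as closers of depth $d$.

Let a real number $z$ move from $0$ to $n+1$, and count the intervals $[\min B,\max B]$ containing it. The count rises from $d-1$ to $d$ when $z$ reaches an opener of depth $d$. It falls from $d$ to $d-1$ when $z$ leaves a closer of depth $d$. It changes in no other way, and it starts and ends at $0$. So the two events occur equally often. ∎

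## 6. Proof of the theorems

**Theorem B.** By Proposition 4, formula (2) holds for both choices of $\beta$. By Proposition 4 and Lemma 5, $f_\beta$ has the same distribution on the partitions with openers $O$ as on those with closers $\bar O$. Thus
$$\sum_{\text{closers }C}t^{f_\beta}=\prod_i[c_i]_t,\qquad \sum_{\text{openers }O}t^{f_\beta}=\prod_i[o_i]_t .$$
Take $t=q/p$. By (1),
$$p^{\mathrm{mak}+\beta}q^{L_\beta}=(pq)^Kp^{a(O)}t^{f_\beta},\qquad p^{\mathrm{mak}'+\beta}q^{L_\beta}=(pq)^Kp^{b(C)}t^{f_\beta}.\tag{5}$$
Since $p^{m-1}[m]_t=[m]_{p,q}$, both formulas follow. ∎

**Theorem A(i).** Unrolling the Stirling recurrence gives
$$S_{p,q}(n,k)=p^K\sum_{O}\prod_{i\notin O}[o_i]_{p,q},$$
where $O$ runs over the $k$-subsets containing $1$. The two terms of the recurrence are the cases $n\in O$ and $n\notin O$. Also $\prod_{i\in O}[o_i]_{p,q}=[k]_{p,q}!$. So summing the first formula of Theorem B over $O$ proves (i) for $\mathrm{mak}$. Summing the second over $C=\bar O$ gives the same total and proves (i) for $\mathrm{mak}'$.

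**Theorem A(ii).** This is immediate from (1) and Proposition 4.

**Theorem A(iii).** Fix $\sigma$. By Proposition 3 and Lemma 5, reflecting the type preserves the distribution of $f_{\mathrm{bInv}}$ on the partitions of that type with pattern $\sigma$. Reflection exchanges $a$ and $b$, so (1) gives the symmetry.

By Propositions 3 and 4 and by (5), within each type the pattern $\sigma$ contributes the same fraction $t^{K-\operatorname{inv}\sigma}/[k]_t!$ of the weight in (i), where $t=q/p$. Since $[k]_{p,q}!=p^K[k]_t!$, the required sum is
$$\frac{t^{K-\operatorname{inv}\sigma}}{[k]_t!}\;q^K[k]_{p,q}!\,S_{p,q}(n,k)=q^{2K}(p/q)^{\operatorname{inv}\sigma}S_{p,q}(n,k).$$

**Theorem A(iv).** For $\beta=\mathrm{bInv}$, the statistic counts the pairs $j<l$ with $\min B_j>\min B_l$, split according to whether $B_j$ dominates $B_l$. So it equals $\operatorname{inv}\sigma$, whose generating function is $[k]_t!$.

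For $\beta=\mathrm{bMaj}$, run the process of Section 4, sending each non-opener to its prescribed block. The $k!$ runs produce the $k!$ orderings. By (4) and the Claim, the generating function is $[k]_t!$. ∎

**Remark** (explicit bijections). For a fixed type, each of the two processes encodes a partition by the numbers $\mathrm{lsb}_i\in\{0,\dots,d_i-1\}$ for $i\notin O$, together with numbers $y_j\in\{0,\dots,k-j\}$ for $1\le j\le k$. In Section 3, $y_j$ is the number of empty boxes to the right of the $j$-th opener when it is placed. In Section 4, $y_{k-r}=r-g_i$, where $i$ is the $(r+1)$-st opener. In both cases $f_\beta$ is the sum of these numbers plus $\sum_{i\in O}(d_i-1)$.

Encoding by one process and decoding by the other is therefore a bijection for (ii). For the symmetry in (iii), use the encoding of Section 3 and reflect the type. Keep $y$, which determines $\sigma$, and for each $d$ keep the list of values $\mathrm{lsb}_i$ at the non-openers of depth $d$. This defines an involution that exchanges the first two coordinates of $T_{\mathrm{bInv}}$ and fixes the third.
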